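# An Approximation Scheme and a Sharp Tractability Threshold for Wasserstein Distributionally Robust Optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** For losses that are convex in the uncertain parameters, Wasserstein distributionally robust optimization (DRO) has non-convex subproblems and is often regarded as much harder than classical robust optimization. We determine when this is so for type-$r$ Wasserstein balls with an $\ell_p$ ground metric on a $k$-dimensional box. If $r\le p$, which includes every type-1 ball, then for every continuous loss the DRO problem agrees, up to a factor $1+\varepsilon$ in the radius, with a polynomial-size robust problem under box uncertainty. This yields a fully polynomial approximation scheme for the solution path of every problem with a convex supermodular loss. Examples are two-stage network flow problems, the multi-item newsvendor, and appointment scheduling with quadratic costs. If $r>p$, no such reduction exists, and the best factor attainable with polynomially many evaluations of a convex supermodular loss is $\Theta((k/\log k)^{1/p-1/r})$. Finally, for losses built from a fixed set of convex terms that are not all separable, a scheme exists if and only if all terms are supermodular and $r\le p$, unless P = NP.

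## 1. Introduction

Wasserstein distributionally robust optimization lies between two classical models. The sample average approximation (SAA) trusts the data completely, while robust optimization (RO) ignores the data and guards against every point of the support. Both are often solvable when the models between them appear not to be. Meng, Cory-Wright, and Wiesemann (2026) therefore propose to search the line segment between the SAA and RO decisions. Their heuristic is fast, but it can be arbitrarily suboptimal (Example 1). This paper answers the question behind their proposal: can Wasserstein DRO be reduced to classical RO and a one-dimensional search *without* giving up accuracy? The answer is yes exactly when the order of the Wasserstein distance does not exceed the exponent of the ground norm.

Let $\Xi=[\underline\xi,\overline\xi]\subset\mathbb R^k$ be a box, and let $\hat{\mathbb P}$ be the empirical distribution of samples $\hat\xi_1,\dots,\hat\xi_N\in\Xi$. For $r\in[1,\infty)$ and $p\in[1,\infty]$, the WDRO problem is

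$$
J^\star(\rho)=\inf_{x\in\mathcal X}f_\rho(x),\qquad 
f_\rho(x)=\sup\big\{\mathbb E_{\mathbb Q}[\ell(x,\tilde\xi)]:\ \mathbb Q\in\mathcal P(\Xi),\ \mathcal W(\mathbb Q,\hat{\mathbb P})\le\rho\big\}.\tag{1}
$$

Here $\mathcal W(\mathbb Q,\hat{\mathbb P})^r$ is the least value of $\mathbb E\|\tilde\xi-\tilde\xi'\|_p^r$ over all couplings of $\mathbb Q$ and $\hat{\mathbb P}$, and the loss $\ell$ is continuous in $\xi$. Problem (1) is the SAA problem at $\rho=0$ and the RO problem for $\rho\ge D:=\|\overline\xi-\underline\xi\|_1$. For $\rho>0$, strong duality (Blanchet and Murthy 2019, Gao and Kleywegt 2023) gives

$$
f_\rho(x)=\inf_{\eta\ge0}\ \eta\rho^r+\frac1N\sum_{i=1}^N\max_{\xi\in\Xi}\big[\ell(x,\xi)-\eta\|\xi-\hat\xi_i\|_p^r\big].\tag{2}
$$

The inner problems in (2) are tractable if the loss is a maximum of a few concave functions of $\xi$ (Mohajerin Esfahani and Kuhn 2018). For convex losses they maximize a difference of convex functions. The two benchmarks of Meng et al. (2026), both with $r=1$ and $p=2$, show the consequences. Their newsvendor reformulation has $2^k$ pieces and runs out of memory at $k=20$, and their appointment scheduling subproblems are treated by multi-start local search. General-purpose alternatives include copositive reformulations (Hanasusanto and Kuhn 2018) and cutting-surface methods (Luo and Mehrotra 2019). Linhares and Swamy (2019) obtain approximation algorithms for discrete problems by guessing the transport distance and imposing it as a constraint. The constrained problem can be hard even for simple supermodular losses, since for $p=1$ it contains the densest subgraph problem with a cardinality constraint.

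Other work exploits the structure of the loss. Supermodularity is known to make DRO tractable under marginal information (Agrawal et al. 2012, Chen et al. 2022, Long et al. 2024). For monotone convex supermodular losses, Mukherjee and Panda (2026) locate worst-case distributions of a Wasserstein model within a small radius-independent set; neither benchmark above is monotone. Jiang et al. (2019) give polynomial-size reformulations for appointment scheduling with linear costs when $r=p$. Closest to our work, Natarajan et al. (2025) combine submodular minimization with the ellipsoid method. They allow separable constraints on $\mathbb E\|\tilde\xi-m\|_p^p$, which corresponds to $r=p$, and on continuous supports they obtain additive approximations in pseudo-polynomial time. They also point out that the norm $\|\xi-m\|_p$ itself is not submodular and falls outside their framework. To our knowledge, no polynomial-time approximation scheme was known for either benchmark under the Euclidean type-1 distance.

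We measure accuracy through the radius, which is a tuning parameter in any case. An algorithm has *distortion* $\alpha\ge1$ if, for all $\rho,\beta>0$, it returns $\hat x\in\mathcal X$ and a number $U$ with

$$
f_\rho(\hat x)\le U\le J^\star(\alpha\rho)+\beta.\tag{3}
$$

An *approximation scheme* attains distortion $1+\varepsilon$ in time polynomial in the input length, $1/\varepsilon$, and $\log(1/\beta)$. Mixing a distribution with $\hat{\mathbb P}$ shows that $f_{\alpha\rho}-f_0\le\alpha^r(f_\rho-f_0)$. For nonnegative losses, (3) therefore implies the usual guarantee $f_\rho(\hat x)\le\alpha^rJ^\star(\rho)+\beta$.

Our contributions are the following.

1. For $r\le p$, we construct a polynomial-size *robust reformulation* of Problem (1) with distortion $1+\varepsilon$. Its uncertainty sets are boxes that depend on neither the loss nor the radius. For classes of convex losses with a natural closure property, WDRO thus has an approximation scheme if and only if the worst-case scenario of RO can be computed efficiently.
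2. We obtain *approximation schemes* for convex supermodular losses and several further classes. They cover network flow recourse with linear or quadratic costs, and in particular both benchmarks of Meng et al. (2026).
3. We prove *matching lower bounds*. For $r>p$ we determine the optimal distortion up to a constant factor, and we show that neither supermodularity nor the condition $r\le p$ can be dropped.

Section 2 presents the reformulation, Section 3 its algorithmic consequences, and Section 4 the lower bounds. The proofs are collected in the supplementary material.

**Remark 1 (Scope).** Weighted $\ell_p$ norms are covered by rescaling the box. Almost-sure constraints do not depend on $\rho>0$ and can be absorbed into $\mathcal X$. Our guarantees concern worst-case complexity, and we report no numerical experiments.

## 2. The Robust Reformulation

We first describe the robust problems to which we reduce. A *splitting* is a map $\zeta\mapsto a+A\zeta$ from a cube $[0,1]^K$ into $\Xi$, where $A\ge0$ has at most one nonzero entry per column. It writes each uncertain parameter as a sum of parameters that vary in separate intervals. A *box problem* for the loss $\ell$ is

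$$
\max_{\zeta\in[0,1]^K}\ \ell(x,a+A\zeta)-t(\zeta),\tag{4}
$$

where $x$ is fixed and $t$ is affine. The choice $a=\underline\xi$, $A=\operatorname{diag}(\overline\xi-\underline\xi)$, and $t=0$ gives the worst-case scenario problem $\max_{\xi\in\Xi}\ell(x,\xi)$ of classical RO.

A *robust model of size $(M,K)$* consists of splittings $(a_{im},A_{im})$ and affine functions $t_{im}$ on $[0,1]^K$, for $i\in[N]$ and $m\in[M]$. Given a factor $\alpha$, it defines the objective

$$
\begin{aligned}
\hat f_\rho(x)=\inf_{\eta\ge0,\ \sigma\in\mathbb R^N}\quad&\eta(\alpha\rho)^r+\frac1N\sum_{i=1}^N\sigma_i\\
\text{subject to}\quad&\ell(x,a_{im}+A_{im}\zeta)-\eta\,t_{im}(\zeta)\le\sigma_i\qquad\forall\zeta\in[0,1]^K,\ i\in[N],\ m\in[M].
\end{aligned}\tag{5}
$$

Minimizing $\hat f_\rho$ over $\mathcal X$ is a classical robust problem with box uncertainty. The radius enters only through one objective coefficient.

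**Theorem 1 (Robust Reformulation).** *Let $r\le p$, $\varepsilon\in(0,1]$, and $\rho_0>0$. Put $\alpha=1+\varepsilon$ and $\Lambda=\varepsilon^{-1}\log(2+kD/(\varepsilon\rho_0))$. There is an explicit robust model of size $M=O(\Lambda)$, $K=O(k\Lambda)$, independent of the loss, such that for every loss*

$$
f_\rho(x)\le\hat f_\rho(x)\le f_{\alpha\rho}(x)\qquad\forall x\in\mathcal X,\ \rho\ge\rho_0.\tag{6}
$$

The theorem requires no convexity, and no Lipschitz constant appears in it. For $p<\infty$ and $\theta=r/p\le1$, it rests on the identity

$$
\|\delta\|_p^r=\inf_{s>0}\ (1-\theta)s^r+\theta s^{r-p}\sum_{j=1}^k|\delta_j|^p.\tag{7}
$$

The transport cost is subtracted in (2), so the infimum over $s$ becomes a supremum and commutes with the maximization over $\xi$. For fixed $s$ the cost is separable, and after a piecewise linear approximation, a splitting makes it affine. For $r>p$, the infimum in (7) must be replaced by a supremum, and the interchange fails. Both devices are familiar. Tangents of a concave function are used in mean-risk combinatorial optimization (Bertsimas and Sim 2004, Nikolova 2010), and splittings are related to the liftings behind piecewise linear decision rules (Georghiou et al. 2015).

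Algorithm 1 states the resulting method for $p<\infty$.

> **Algorithm 1. Robust Reformulation Scheme for Problem (1)**
>
> **Require:** samples, radius $\rho>0$, accuracy $\varepsilon\in(0,1]$, and an oracle for box problems.
>
> 1. Set $q=1+\varepsilon/6$ and $\tau=\varepsilon\rho/4$. Let $\mathcal S$ consist of $\tau,q\tau,q^2\tau,\dots$, up to the first term that is at least $qD+\tau$.
> 2. Let $\psi$ interpolate $|z|^p$ linearly between the nodes $0$ and $\pm q^j\tau/k$, $j=0,1,\dots$
> 3. Define $V_i(x,\gamma)=\max_{\xi\in\Xi}[\ell(x,\xi)-\gamma\sum_j\psi(\xi_j-\hat\xi_{ij})]$. Each evaluation is one box problem.
> 4. Use a cutting-plane method to minimize, over $x\in\mathcal X$ and $\eta\ge0$,
> $$\eta((1+\varepsilon)\rho)^r+\frac1N\sum_{i=1}^N\max_{s\in\mathcal S}\big[V_i(x,\eta\theta s^{r-p})-\eta(1-\theta)s^r\big].$$
> 5. **Return** the best decision and its objective value.

The function $V_i(x,\gamma)$ is the RO objective at $\gamma=0$, and it tends to the sample loss $\ell(x,\hat\xi_i)$ as $\gamma\to\infty$. Algorithm 1 thus also performs a one-dimensional search between RO and SAA. In contrast to the shrinkage heuristic, the search is made by the adversary, separately for each sample.

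## 3. Polynomial-Time Guarantees

Statements about running time refer to the following model.

**Assumption 1 (Computational Model).**

(i) The exponents $r$ and $p$ are fixed integers, with $p=\infty$ allowed. All input data are rational, and $\mathcal X$ is a nonempty polytope given by linear inequalities.

(ii) The loss is convex in $x$. Its value and a subgradient in $x$ can be computed exactly in polynomial time at rational points of $\mathcal X\times\Xi$. The input contains a bound $L\ge|\ell|$ in binary.

Integrality of the exponents serves to keep coefficients rational. We say that a maximization problem is *solvable in polynomial time* if a rational $\beta$-optimal solution can be found in time polynomial in the input length and $\log(1/\beta)$. A class of losses is *closed* if the objective of each of its box problems, viewed as a decision-free loss on $[0,1]^K$, again belongs to the class and has an efficiently computable description.

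**Theorem 2 (Equivalence of WDRO and RO).** *Let Assumption 1 hold, and let $r\le p$.*

*(i) If the box problems of a class of losses are solvable in polynomial time, then Problem (1) has an approximation scheme on this class.*

*(ii) A closed class of losses that are convex in $\xi$ admits an approximation scheme if and only if $\max_{\xi\in\Xi}\ell(x,\xi)$ is solvable in polynomial time on this class.*

We next identify losses with easy box problems. A function $g$ on $\Xi$ is *directionally convex* if

$$
g(\xi+v)-g(\xi)\le g(\xi'+v)-g(\xi')\tag{8}
$$

whenever $\xi\le\xi'$, $v\ge0$, and all four points lie in $\Xi$. A continuous function has this property if and only if it is supermodular and convex in each coordinate (Shaked and Shanthikumar 1990). In particular, continuous convex supermodular functions have it.

**Theorem 3 (Tractable Losses).** *Let Assumption 1 hold, and let $r\le p$. Suppose that $\ell(x,\cdot)$ is the maximum of an explicit list of continuous functions $g$, each bounded in absolute value by $L$ and evaluable in polynomial time. Problem (1) has an approximation scheme if each $g$ is of one of the following types, whose data may depend on $x$ and are computable in polynomial time.*

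*(i) Directionally convex.*

*(ii) Two-slope: $g(\xi)=\max_{y\in Y}[y^\top\xi-\gamma(y)]$ with $Y\subseteq\prod_j\{y_j^-,y_j^+\}$ and $y_j^-<y_j^+$, where a maximizer can be computed in polynomial time for every rational $\xi\in\Xi$.*

*(iii) Fixed rank: $g(\xi)=\varphi(P\xi)$, where $\varphi$ is convex and $P$ has a fixed number of rows.*

*(iv) Concave, with supergradients computable in polynomial time.*

Type (iv) is the classical tractable case. Type (iii) contains the losses $\varphi(\xi^\top x)$ for which Meng et al. (2026) derive their a priori bounds. Type (ii) contains the makespan of a project network and the unmet demand in a network with uncertain demands and arc capacities. Its box problems cost a single evaluation of the loss, by a decoupling argument in the spirit of Meilijson and Nádas (1979).

Type (i) contains the two-stage losses

$$
\ell(x,\xi)=c_0^\top x+\min_v\Big\{\sum_e(c_ev_e+d_ev_e^2):\ Wv=P\xi+h(x),\ \ 0\le v\le u(x)\Big\}\tag{9}
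$$

with network structure. Here $d\ge0$, the maps $h$ and $u$ are affine, and entries of $u$ may be infinite.

**Proposition 1 (Network Recourse).** *Suppose that (9) is finite on $\mathcal X\times\Xi$, that $P\ge0$, and that each column of $W$ has at most one positive and at most one negative entry. Then $\ell(x,\cdot)$ is directionally convex. Under Assumption 1(i), Problem (1) has an approximation scheme whenever $r\le p$. This applies to the multi-item newsvendor and the quadratic appointment scheduling problem of Meng et al. (2026).*

The proposition covers transportation, transshipment, and capacity planning on arbitrary graphs, with gains on the arcs and with demands driven by common factors. The supermodularity of such value functions is classical (Topkis 1978, Long et al. 2024). The new point is that it suffices for Wasserstein balls whose transport cost is not submodular.

Since the radius is usually tuned, one needs solutions for many radii.

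**Corollary 1 (Solution Path).** *In the setting of Theorem 2(i), let $\rho_0>0$ and $\varepsilon\in(0,1]$. One can compute $O(\varepsilon^{-1}\log(2+D/\rho_0))$ decisions in polynomial time such that, for every $\rho\ge\rho_0$, one of them satisfies $f_\rho(x)\le J^\star((1+\varepsilon)\rho)+\beta$.*

The segment between the SAA and RO decisions has no such guarantee.

**Example 1 (Unbounded Distortion of the Segment).** Consider a two-item newsvendor with $\mathcal X=\Xi=[0,1]^2$, one sample at the origin, $r=1$, and $p=2$. Let the holding costs be $(1,T)$ and the backlogging costs $(T^2,T)$, and put $\rho=1/T\le1$. The SAA decision is $(0,0)$, and the RO decision is $(T^2/(1+T^2),1/2)$. The point with weight $\lambda$ on the RO decision costs at least $\lambda T/2$ under $\hat{\mathbb P}$. It costs at least $(1-\lambda)T$ if mass $1/T$ moves to $(1,0)$. Hence $f_\rho\ge T/3$ on the whole segment, whereas the decision $(1,0)$ shows that $J^\star(\alpha\rho)\le1+\alpha$.

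**Remark 2 (Exact Newsvendor Subproblems).** For the newsvendor with $r=1$, $p=2$, and $\eta>0$, the inner problem in (2) equals

$$
\sup_{\gamma>0}\ \sum_{j}\max_{\xi_j\in[\underline\xi_j,\overline\xi_j]}\Big[\ell_j(x_j,\xi_j)-\frac{(\xi_j-\hat\xi_{ij})^2}{2\gamma}\Big]-\frac{\eta^2\gamma}2 ,
$$

where $\ell_j$ is the cost of item $j$. Each summand is the larger of two functions that are affine in $\gamma$ up to a threshold and affine in $1/\gamma$ beyond it. The objective thus has $O(k)$ pieces of the form $a+b\gamma-c/\gamma$. Sorting the breakpoints solves the problem exactly with $O(k\log k)$ arithmetic operations and square roots.

## 4. Matching Lower Bounds

We now show that the condition $r\le p$ marks a sharp threshold. A *query* returns the value and subgradients of the loss at one point. The query bounds below are unconditional, and they hold for randomized algorithms that succeed with probability $2/3$.

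**Theorem 4 (Optimal Distortion Beyond the Threshold).** *Let $r>p$, $\kappa=1/p-1/r$, and $B\in[k]$.*

*(i) For every $\rho_0>0$, there is an explicit loss-independent robust model of size $M\le4^B$, $K=O(k\log(2+kD/\rho_0))$ that satisfies (6) with $\alpha=2(4k/B)^\kappa$.*

*(ii) Every algorithm with distortion $\alpha\le(k/B)^\kappa/30$ on convex supermodular losses makes at least $e^{B/6}/6$ queries. This holds for $N=1$ and $\mathcal X=[0,1]$, even if only the decision $\hat x$ must be returned.*

Take $B$ proportional to $\log k$. For convex supermodular losses, the best distortion attainable with polynomially many queries is then

$$
\Theta\big((k/\log k)^{1/p-1/r}\big),
$$

with constants that depend on the degree of the polynomial. The upper bound is attained in polynomial time. Box problems of these losses can be solved with polynomially many queries, so the lower bound also applies to every polynomial-size robust model.

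Below the threshold, the dependence on $1/\varepsilon$ cannot in general be made logarithmic.

**Proposition 2 (Dependence on the Accuracy).** *For $r=1$ and $p=k=2$, distortion $1+\varepsilon$ with tolerance $\beta=\varepsilon$ requires $\Omega(\varepsilon^{-1/2})$ queries on convex supermodular losses.*

Our last result concerns explicitly given losses. Let $\Gamma$ be a finite set of functions on $\mathbb R^d$, each a maximum of finitely many affine or convex quadratic functions with rational coefficients. The class $\mathcal L(\Gamma)$ consists of all decision-free sums of two kinds of terms:

- convex piecewise linear functions of a single coordinate;
- positive multiples of functions from $\Gamma$, where each argument is a constant or a coordinate plus a constant.

A function is *separable* if it is a sum of functions of single arguments.

**Theorem 5 (Dichotomy).** *Let Assumption 1(i) hold, let $\Gamma$ contain a function that is not separable, and suppose that $\mathrm P\ne\mathrm{NP}$. Then Problem (1) has an approximation scheme on $\mathcal L(\Gamma)$ if and only if every function in $\Gamma$ is supermodular and $r\le p$. If some function in $\Gamma$ is not supermodular, then no finite distortion is attainable in polynomial time.*

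Supermodularity plays the same role here as in valued constraint satisfaction (Cohen et al. 2006). The theorem shows that Proposition 1 is sharp in two respects. The choice $\Gamma=\{[z+z'-1]_+\}$ produces network losses, which are therefore hard for every $r>p$. The choice $\Gamma=\{\max\{z,z'\}\}$ produces losses of the form (9) in which some columns of $W$ have two positive entries, and these are hard for all $r$ and $p$.

## References

Agrawal S, Ding Y, Saberi A, Ye Y (2012). Price of correlations in stochastic optimization. *Operations Research* 60(1):150–162.

Bertsimas D, Sim M (2004). Robust discrete optimization under ellipsoidal uncertainty sets. Technical report, MIT.

Blanchet J, Murthy K (2019). Quantifying distributional model risk via optimal transport. *Mathematics of Operations Research* 44(2):565–600.

Brieden A, Gritzmann P, Kannan R, Klee V, Lovász L, Simonovits M (2001). Deterministic and randomized polynomial-time approximation of radii. *Mathematika* 48:63–105.

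Chen L, Ma W, Natarajan K, Simchi-Levi D, Yan Z (2022). Distributionally robust linear and discrete optimization with marginals. *Operations Research* 70(3):1822–1834.

Cohen D, Cooper M, Jeavons P, Krokhin A (2006). The complexity of soft constraint satisfaction. *Artificial Intelligence* 170(11):983–1016.

Gao R, Kleywegt A (2023). Distributionally robust stochastic optimization with Wasserstein distance. *Mathematics of Operations Research* 48(2):603–655.

Georghiou A, Wiesemann W, Kuhn D (2015). Generalized decision rule approximations for stochastic programming via liftings. *Mathematical Programming* 152:301–338.

Grötschel M, Lovász L, Schrijver A (1988). *Geometric Algorithms and Combinatorial Optimization*. Springer.

Hanasusanto G, Kuhn D (2018). Conic programming reformulations of two-stage distributionally robust linear programs over Wasserstein balls. *Operations Research* 66(3):849–869.

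Hoeffding W (1963). Probability inequalities for sums of bounded random variables. *Journal of the American Statistical Association* 58:13–30.

Jiang R, Ryu M, Xu G (2019). Data-driven distributionally robust appointment scheduling over Wasserstein balls. arXiv:1907.03219.

Kozlov M, Tarasov S, Khachiyan L (1980). The polynomial solvability of convex quadratic programming. *USSR Computational Mathematics and Mathematical Physics* 20(5):223–228.

Linhares A, Swamy C (2019). Approximation algorithms for distributionally robust stochastic optimization with black-box distributions. *Proceedings of STOC*. arXiv:1904.07381.

Long DZ, Qi J, Zhang A (2024). Supermodularity in two-stage distributionally robust optimization. *Management Science* 70(3):1394–1409.

Luo F, Mehrotra S (2019). Decomposition algorithm for distributionally robust optimization using Wasserstein metric with an application to a class of regression models. *European Journal of Operational Research* 278(1):20–35.

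Meilijson I, Nádas A (1979). Convex majorization with an application to the length of critical paths. *Journal of Applied Probability* 16(3):671–677.

Meng L, Cory-Wright R, Wiesemann W (2026). A shrinkage path heuristic for Wasserstein distributionally robust optimization. arXiv:2608.14336.

Mohajerin Esfahani P, Kuhn D (2018). Data-driven distributionally robust optimization using the Wasserstein metric. *Mathematical Programming* 171:115–166.

Mukherjee D, Panda AA (2026). Supermodularity and robust optimization in elliptic PDEs. arXiv:2611.02573.

Natarajan K, Padmanabhan D, Ramachandra A (2025). Distributionally robust optimization through the lens of submodularity. arXiv:2312.04890.

Nemirovski A, Yudin D (1983). *Problem Complexity and Method Efficiency in Optimization*. Wiley.

Nikolova E (2010). Approximation algorithms for reliable stochastic combinatorial optimization. *Proceedings of APPROX*.

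Onn S, Rothblum U (2004). Convex combinatorial optimization. *Discrete & Computational Geometry* 32:549–566.

Schrijver A (2000). A combinatorial algorithm minimizing submodular functions in strongly polynomial time. *Journal of Combinatorial Theory B* 80(2):346–355.

Shaked M, Shanthikumar JG (1990). Parametric stochastic convexity and concavity of stochastic processes. *Annals of the Institute of Statistical Mathematics* 42:509–531.

Svitkina Z, Fleischer L (2011). Submodular approximation: Sampling-based algorithms and lower bounds. *SIAM Journal on Computing* 40(6):1715–1737.

Topkis D (1978). Minimizing a submodular function on a lattice. *Operations Research* 26(2):305–321.

# Supplementary Material

## EC.1. Proofs of Main Theoretical Results

Theorems 1 and 4(i) share one auxiliary result. Call $\Phi_m:\mathbb R^k\to\mathbb R\cup\{+\infty\}$ a *simple cost* if its domain is a product of closed intervals containing $0$, on which it is a sum of convex piecewise linear functions of single coordinates. We count only the linear pieces that meet $[-D,D]$.

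**Lemma EC.1.** *Let $\Phi_1,\dots,\Phi_M$ be simple costs, each with at most $K$ pieces in total. Suppose that $\Phi=\min_m\Phi_m$ satisfies*

$$
\|\delta\|_p^r\le\Phi(\delta)\le(\alpha_0\|\delta\|_p+\tau_0)^r\qquad\forall\delta\in\Xi-\Xi.\tag{EC.1}
$$

*Then there is a loss-independent robust model of size $(M,K)$ with $\hat f_\rho(x)=\inf_{\eta\ge0}G(x,\eta)$, where*

$$
G(x,\eta)=\eta(\alpha\rho)^r+\frac1N\sum_{i=1}^N\max_{\xi\in\Xi}\big[\ell(x,\xi)-\eta\Phi(\xi-\hat\xi_i)\big].\tag{EC.2}
$$

*It satisfies $f_\rho\le\hat f_\rho\le f_{\alpha\rho}$ whenever $\rho>0$ and $\alpha_0\rho+\tau_0\le\alpha\rho$.*

**Proof of Lemma EC.1.** We first build the model and then compare the objectives.

Fix $i$ and $m$. Let $\Xi'\subseteq\Xi$ be the box on which $\Phi_m(\cdot-\hat\xi_i)$ is finite, and let $a$ be its lower corner. Suppose that the $\nu$th linear piece of this function on $\Xi'$ belongs to coordinate $j$ and has length $w_\nu$ and slope $g_\nu$. Let the $\nu$th column of $A$ be $w_\nu e_j$, pad with zero columns, and put

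$$
t(\zeta)=\Phi_m(a-\hat\xi_i)+\sum_\nu g_\nu w_\nu\zeta_\nu .
$$

The splitting maps the cube onto $\Xi'$. The slopes within each coordinate are nondecreasing, so the cheapest way to reach a given $\xi\in\Xi'$ fills the pieces from left to right. Hence

$$
\min\{t(\zeta):\zeta\in[0,1]^K,\ a+A\zeta=\xi\}=\Phi_m(\xi-\hat\xi_i).
$$

For $\eta\ge0$, the maximum of $\ell(x,a+A\zeta)-\eta t(\zeta)$ over the cube therefore equals the maximum of $\ell(x,\xi)-\eta\Phi_m(\xi-\hat\xi_i)$ over $\Xi'$. Maximizing over $m$ and eliminating $\sigma$ from (5) gives (EC.2).

The first inequality in (EC.1), together with (2) at radius $\alpha\rho$, gives $\hat f_\rho\le f_{\alpha\rho}$. Next, let $\mathcal W(\mathbb Q,\hat{\mathbb P})\le\rho$, and let $\tilde\delta$ be the displacement under an optimal coupling. By Minkowski's inequality,

$$
\mathbb E\,\Phi(\tilde\delta)\le(\alpha_0\rho+\tau_0)^r\le(\alpha\rho)^r .
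$$

Thus $\mathbb E_{\mathbb Q}\,\ell=\mathbb E[\ell-\eta\Phi(\tilde\delta)]+\eta\,\mathbb E\,\Phi(\tilde\delta)\le G(x,\eta)$ for every $\eta\ge0$. This gives $f_\rho\le\hat f_\rho$. $\square$

For $\nu\ge1$, $q\in(1,2]$, and $\tau>0$, let $\psi_\nu$ interpolate $|z|^\nu$ linearly between the nodes $0$ and $\pm q^j\tau/k$, $j\ge0$. This function is convex, and $O((q-1)^{-1}\log(2+kD/\tau))$ of its pieces meet $[-D,D]$. The first node at or above $|z|$ is at most $\max\{\tau/k,q|z|\}$, so

$$
|z|^\nu\le\psi_\nu(z)\le(q|z|+\tau/k)^\nu.\tag{EC.3}
$$

**Proof of Theorem 1.** Put $q=1+\varepsilon/6$ and $\tau=\varepsilon\rho_0/4$. Let $\mathcal S$ be the geometric grid of Algorithm 1 for these values, so that $|\mathcal S|=O(\Lambda)$.

First let $p<\infty$, and put $n(\delta)=(\sum_j\psi_p(\delta_j))^{1/p}$. By (EC.3) and the triangle inequality,

$$
\|\delta\|_p\le n(\delta)\le q\|\delta\|_p+\tau .
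$$

For $s\in\mathcal S$, define

$$
\Phi_s(\delta)=(1-\theta)s^r+\theta s^{r-p}n(\delta)^p .
$$

This is a simple cost with $O(k\Lambda)$ pieces. Since $\theta=r/p\le1$, the weighted arithmetic-geometric mean inequality gives

$$
\Phi_s(\delta)\ge (s^r)^{1-\theta}\big(s^{r-p}n(\delta)^p\big)^\theta=n(\delta)^r\ge\|\delta\|_p^r .
$$

For $\delta\in\Xi-\Xi$ we have $n(\delta)\le qD+\tau$, so there is a smallest $s\in\mathcal S$ with $s\ge n(\delta)$. It satisfies $\Phi_s(\delta)\le s^r$ and

$$
s\le\max\{\tau,q\,n(\delta)\}\le q^2\|\delta\|_p+q\tau .
$$

For $p=\infty$, let $\Phi_s$ equal $s^r$ on $[-s,s]^k$ and $+\infty$ elsewhere. The same bounds then hold with $n(\delta)=\|\delta\|_\infty$.

In both cases (EC.1) holds with $\alpha_0=q^2\le1+13\varepsilon/36$ and $\tau_0=q\tau\le7\varepsilon\rho_0/24$. Since $13/36+7/24<1$, Lemma EC.1 applies to every $\rho\ge\rho_0$. $\square$

**Proof of Theorem 2.** For (i), we may assume that $1/\varepsilon$ is an integer. Apply Theorem 1 with $\rho_0=\rho$. All coefficients of the model are rational and have polynomial length.

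The function $G$ in (EC.2) is jointly convex. We have $G(x,0)\le L$. Choosing $\xi=\hat\xi_i$ and using $\Phi(0)\le\tau_0^r\le\rho^r/2$ gives $G(x,\eta)\ge\eta\rho^r/2-L$. It therefore suffices to minimize $G$ over the polytope $Z=\mathcal X\times[0,4L/\rho^r]$, on which $|G|=O(L)$.

At a rational point $(x,\eta)\in Z$, solve the $NM$ box problems to accuracy $\beta/2$ and keep the best solution for each sample. Linearizing the loss in $x$ at these solutions yields an affine minorant of $G$ on $Z$ that is within $\beta/2$ of $G$ at $(x,\eta)$. Given affine minorants at its query points, the ellipsoid method, run in the affine hull of $Z$, finds a query point $(\hat x,\hat\eta)\in Z$ whose minorant value is at most $\inf_ZG+\beta/2$. Its running time is polynomial in the input length and $\log(L/\beta)$ (Nemirovski and Yudin 1983, Grötschel et al. 1988). Let $U$ be this minorant value plus $\beta/2$. Then (6) gives

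$$
f_\rho(\hat x)\le G(\hat x,\hat\eta)\le U\le\inf_ZG+\beta\le J^\star((1+\varepsilon)\rho)+\beta .
$$

For (ii), the box problems of a closed class are worst-case scenario problems of the same class, so sufficiency follows from (i). Conversely, apply an approximation scheme to the objective of a box problem, with any sample and a radius exceeding the diameter of the cube. This returns the optimal value up to any tolerance $\beta'$. In particular, we can estimate the maximum of $\ell(x,\cdot)$ over any face of $\Xi$. By convexity, the maximum over a face is attained with any given free coordinate at one of its two bounds. Fixing the coordinates one at a time according to the larger estimate yields a $k\beta'$-optimal vertex. $\square$

**Proof of Theorem 3.** By Theorem 2(i), it suffices to maximize $g(a+A\zeta)-c^\top\zeta$ over $[0,1]^K$ for each listed function $g$.

For type (i), the objective is convex in each $\zeta_\nu$, because $\zeta_\nu$ moves a single coordinate of $\xi$. The maximum is therefore attained at a vertex $\mathbf 1_S$. Since $A\ge0$, inequality (8) says that the set function $S\mapsto g(a+A\mathbf 1_S)-c^\top\mathbf 1_S$ has nondecreasing marginal values. It is thus supermodular and can be maximized exactly with polynomially many evaluations and arithmetic operations (Grötschel et al. 1988, Schrijver 2000).

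For type (ii), discard zero columns of $A$, whose variables can be optimized directly. Exchanging the maximizations over $\zeta$ and $y$ gives

$$
\max_{y\in Y}\ \sum_jH_j(y_j)-\gamma(y),\qquad H_j(z)=a_jz+\sum_{\nu:A_{j\nu}>0}[A_{j\nu}z-c_\nu]_+ .
$$

All slopes of $H_j$ lie in $[a_j,a_j+\sum_\nu A_{j\nu}]\subseteq[\underline\xi_j,\overline\xi_j]$. So does the slope $\xi_j^\circ$ of its chord between $y_j^-$ and $y_j^+$. On $Y$, the objective equals $y^\top\xi^\circ-\gamma(y)$ plus a constant. One evaluation at $\xi^\circ\in\Xi$ thus yields an optimal $y$, and we set $\zeta_\nu=1$ exactly when $(A^\top y)_\nu>c_\nu$.

For type (iii), the objective is a convex function of $(PA\zeta,c^\top\zeta)$, which ranges over a zonotope of fixed dimension. The vertices of such a zonotope, with preimages in $\{0,1\}^K$, can be listed in polynomial time (Onn and Rothblum 2004). One of them is optimal.

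For type (iv), the objective is concave and the ellipsoid method applies. $\square$

The next lemma is a version of the lattice argument of Topkis (1978). We write $\vee$ and $\wedge$ for the componentwise maximum and minimum.

**Lemma EC.2.** *Let $P\ge0$, and let $\gamma:\mathbb R^d\to\mathbb R\cup\{+\infty\}$ satisfy $\gamma(y\vee y')+\gamma(y\wedge y')\le\gamma(y)+\gamma(y')$. If $g(\xi)=\max_y[y^\top P\xi-\gamma(y)]$ is finite and attained on $\Xi$, then $g$ is convex and satisfies (8).*

**Proof of Lemma EC.2.** The function $g$ is convex as a maximum of affine functions. Let $y$ be optimal at $\xi+v$, and let $y'$ be optimal at $\xi'$. Use $y\wedge y'$ at $\xi$ and $\bar y=y\vee y'$ at $\xi'+v$. Since $y\wedge y'=y+y'-\bar y$, we obtain

$$
g(\xi)+g(\xi'+v)-g(\xi+v)-g(\xi')\ge(\bar y-y')^\top P(\xi'-\xi)+(\bar y-y)^\top Pv\ge0 .\qquad\square
$$

**Proof of Proposition 1.** We verify directional convexity, then Assumption 1(ii), and then treat the two benchmarks.

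Fix $x$, and let $\varphi_e^*$ be the convex conjugate of the cost of arc $e$ restricted to $[0,u_e(x)]$. Write $W_e$ for the $e$th column of $W$. Duality for convex quadratic programs gives

$$
\ell(x,\xi)=c_0^\top x+\max_y\ y^\top(P\xi+h(x))-\sum_e\varphi_e^*(W_e^\top y),
$$

and the maximum is attained. Each $W_e^\top y$ has the form $\omega y_i-\omega'y_j$ with $\omega,\omega'\ge0$. The numbers $W_e^\top(y\vee y')$ and $W_e^\top(y\wedge y')$ therefore lie between $W_e^\top y$ and $W_e^\top y'$, and the two pairs have the same sum. By convexity of $\varphi_e^*$, Lemma EC.2 applies.

The value function of a convex quadratic program is convex and continuous in the right-hand side on its domain. Optimal primal and dual solutions can be computed exactly in polynomial time (Kozlov et al. 1980), and they provide the value and a subgradient. The maximum of $\ell$ is attained at a vertex of $\mathcal X\times\Xi$, and its minimum is the value of a convex quadratic program. Standard size estimates thus supply a bound $L$ of polynomial length, and Theorem 3(i) applies.

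The newsvendor has one equation $v_j^+-v_j^-=\xi_j-x_j$ per item, with linear costs, so it has the required form. The appointment scheduling loss is the minimum of $\sum_{t=2}^n(c_ww_t^2+c_ss_t^2)+c_ow_{n+1}^2$ over $w,s\ge0$ with $w_1=0$ and

$$
w_{t+1}\ge w_t+\xi_t-x_t,\qquad s_{t+1}\ge x_t-w_t-\xi_t\qquad\forall t\in[n].
$$

Here $w_{n+1}$ is the overtime, and $s_{n+1}$ is a dummy variable without cost. Introduce $z,z'\ge0$ and replace these constraints by

$$
z_t-s_{t+1}-w_t=\xi_t-x_t,\qquad w_{t+1}-z_t-z_t'=0\qquad\forall t\in[n].
$$

The new constraints imply the old ones. Conversely, from a solution of the old constraints we obtain a solution of the new ones, at no greater cost, by setting $z_t=[w_t+\xi_t-x_t]_+$, $s_{t+1}=[x_t-w_t-\xi_t]_+$, and $z'_t=w_{t+1}-z_t$. In the new system, each variable has at most one positive and one negative coefficient. $\square$

**Proof of Corollary 1.** Run the scheme with accuracy $\varepsilon/3$ at the radii $\rho_j=(1+\varepsilon/3)^j\rho_0$, up to the first that is at least $D$. Given $\rho\ge\rho_0$, use the decision $x_j$ for the first $\rho_j\ge\rho$, or the last decision if there is none. In both cases

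$$
f_\rho(x_j)\le f_{\rho_j}(x_j)\le J^\star((1+\varepsilon/3)^2\rho)+\beta\le J^\star((1+\varepsilon)\rho)+\beta .\qquad\square
$$

**Proof of Theorem 4.** The upper bound trades enumeration for accuracy through blocks of coordinates, much as in the approximation of radii of convex bodies (Brieden et al. 2001). The lower bound adapts the hidden-set method of Svitkina and Fleischer (2011).

For (i), take $q=3/2$ and $\tau=\rho_0/2$ in (EC.3). Partition $[k]$ into $B$ nonempty blocks $I$ of size at most $b=\lceil k/B\rceil\le2k/B$. There are $\binom{2B}{B}\le4^B$ vectors $w=(w_I)$ of positive integers with $\sum_Iw_I\le2B$. For each of them, define the simple cost

$$
\Phi_w(\delta)=(2Bb)^{r/p-1}\sum_Iw_I^{1-r/p}\sum_{j\in I}\psi_r(\delta_j).
$$

Write $w_j=w_I$ for $j\in I$. Since $\sum_jw_j\le2Bb$, Hölder's inequality gives

$$
\|\delta\|_p^r\le\Big(\sum_jw_j\Big)^{r/p-1}\sum_jw_j^{1-r/p}|\delta_j|^r\le\Phi_w(\delta).
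$$

Given $\delta$, put $\delta'_j=q|\delta_j|+\tau/k>0$, $\pi_I=\|\delta'_I\|_p^p/\|\delta'\|_p^p$, and $w_I=\lceil B\pi_I\rceil$. This $w$ is admissible. Using (EC.3), $\|\delta_I'\|_r\le\|\delta_I'\|_p$, and $1-r/p<0$, we obtain

$$
\Phi_w(\delta)\le(2Bb)^{r/p-1}\sum_I(B\pi_I)^{1-r/p}\pi_I^{r/p}\|\delta'\|_p^r=\big((2b)^\kappa\|\delta'\|_p\big)^r .
$$

Since $\|\delta'\|_p\le\frac32\|\delta\|_p+\frac12\rho_0$, condition (EC.1) holds with $\alpha_0=\frac32(2b)^\kappa$ and $\tau_0=\frac12(2b)^\kappa\rho_0$. Lemma EC.1 proves (i).

To obtain a polynomial-time algorithm for $B=O(\log k)$, round the coefficient of each $\psi_r$ up to a power of two and replace $\alpha$ by $\lceil2\alpha\rceil$. The model then has rational data and $\Phi(0)=0$, so the proof of Theorem 2(i) applies.

For (ii), note that $\alpha\ge1$ forces $B<k$. Let $\Xi=[0,1]^k$, $\hat\xi_1=0$, $\rho=B^{1/p}$, and $\beta=1/100$. For a uniformly random set $S\subset[k]$ of size $B$, define

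$$
g(\xi)=[\mathbf 1^\top\xi-k/2]_+,\qquad g_S(\xi)=\max\{g(\xi),\ \mathbf 1_S^\top\xi-0.9B\}.
$$

The slopes $0\le\mathbf 1_S\le\mathbf 1$ form a chain, so both functions are convex and supermodular by Lemma EC.2. According to a fair coin, let the loss be $xg_S+(1-x)g$ or $(1-x)g_S+xg$.

We first show that a decision with weight at least $1/2$ on $g_S$ violates (3). The point mass at $\mathbf 1_S$ shows that such a decision has $f_\rho\ge B/20$. On the other hand, $g\le k/2$, and $g(\xi)>0$ implies $\|\xi\|_p\ge k^{1/p}/2$. Applying Markov's inequality to the decision with full weight on $g$ gives

$$
J^\star(\alpha\rho)\le\frac k2\Big(\frac{2\alpha\rho}{k^{1/p}}\Big)^r=\frac B2\big(2\alpha(B/k)^\kappa\big)^r\le\frac B{30}<\frac B{20}-\beta .
$$

We next show that $S$ is hard to detect. Fix $\xi\in\Xi$. If $\mathbf 1^\top\xi>0.6k$, then $g(\xi)>0.1k\ge\mathbf 1_S^\top\xi-0.9B$. Otherwise $\mathbf 1_S^\top\xi$ has mean at most $0.6B$, and Hoeffding's (1963) inequality for sampling without replacement gives

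$$
\Pr[\mathbf 1_S^\top\xi\ge0.9B]\le e^{-0.18B}\le e^{-B/6}.
$$

In both cases, $g_S=g$ near $\xi$ with probability at least $1-e^{-B/6}$.

Fix the random bits of an algorithm that makes at most $Q$ queries, and answer them according to the loss $g$. The resulting queries and output are independent of $S$ and of the coin. With probability at least $1-Qe^{-B/6}$, all answers are also correct for the random loss. With probability at least $1/2$, the output has weight at least $1/2$ on $g_S$. The algorithm therefore fails with probability at least $1/2-Qe^{-B/6}$, which exceeds $1/3$ if $Q<e^{B/6}/6$. $\square$

**Proof of Proposition 2.** Let $\Xi=[0,1]^2$, $\hat\xi_1=0$, and $\rho=1$. For a convex nondecreasing function $\varphi$, the decision-free loss $[\varphi(\xi_2)+\xi_1-1]_+$ is convex and satisfies (8).

For $\varphi_0(z)=\sqrt{1+z^2}$, the triangle inequality bounds this loss by $\|\xi\|_2$. Hence (3) requires $U\le1+2\varepsilon$.

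Let $m$ be the largest integer with $64\varepsilon m^2<1$, and divide $[0,1]$ into $m$ equal intervals. Let $\varphi_j$ replace $\varphi_0$ by its chord on the $j$th interval. On $[0,1]$ we have $\varphi_0''\ge2^{-3/2}$ and $\varphi_0\le\sqrt2$. At the midpoint $z$ of the interval, this gives $\varphi_j(z)\ge(1+1/(32m^2))\varphi_0(z)$. Moving mass $1/\varphi_0(z)$ to $(1,z)$ shows that (3) now requires $U\ge1+1/(32m^2)>1+2\varepsilon$.

When run on $\varphi_0$, the algorithm must therefore query each of the $m$ closed intervals with probability at least $1/3$. A query meets at most two of them, so the expected number of queries is at least $m/6$. $\square$

**Proof of Theorem 5.** If all functions in $\Gamma$ are supermodular, then every loss in $\mathcal L(\Gamma)$ is directionally convex, and Theorem 3(i) gives a scheme for $r\le p$. For the converse, we first extract a two-variable term from $\Gamma$ and then give one reduction for each sign of this term.

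A function on $\mathbb R^d$ is supermodular if and only if all its mixed second differences in pairs of distinct coordinates are nonnegative. It is separable if and only if they all vanish (Topkis 1978). For continuous functions, it suffices to test rectangles with rational corners, and by subdivision it suffices to test squares. Hence some $\varphi\in\Gamma$ has a nonzero mixed difference on a rational square. We can choose it negative if some member of $\Gamma$ is not supermodular, and otherwise it is positive.

Rescaling the support and the radius by the side length, we may assume that this is a unit square. Restrict $\varphi$ to it, subtract an affine function, and multiply by a positive constant. This yields a convex function $\chi$ on $[0,1]^2$, available in $\mathcal L(\Gamma)$, with

$$
\chi(0,0)=\chi(1,0)=\chi(0,1)=0,\qquad\chi(1,1)=\pm1 .
$$

It is Lipschitz in each argument with a constant $C$ that depends only on $\Gamma$. For a graph on $[k]$, put $g(\xi)=\sum_{\{u,v\}\in E}\chi(\xi_u,\xi_v)$ on $\Xi=[0,1]^k$, orienting the edges arbitrarily. Then $g(\mathbf 1_S)=\pm e(S)$, where $e(S)$ is the number of edges inside $S$.

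*Case $\chi(1,1)=-1$.* It is NP-hard to decide whether a graph has an independent set of size $s$. Add $s-1$ mutually nonadjacent vertices and join them to all original vertices. Let the single sample be the indicator of the new vertices, and let the loss be $\mathbf 1^\top\xi+g(\xi)$. The loss at the sample is $s-1$. By convexity, its maximum is $\max_S(|S|-e(S))$. This is the independence number of the enlarged graph, since deleting one endpoint of each edge inside $S$ leaves an independent set.

If the original graph has no independent set of size $s$, then $J^\star$ equals $s-1$ at every radius. Otherwise, moving mass to a maximizer gives $J^\star(\rho)\ge s-1+\min\{1,(\rho/k)^r\}$. With $\beta$ below this gap, (3) separates the two cases for every $\alpha$ and every $\rho>0$.

*Case $\chi(1,1)=1$ and $r>p$.* We reduce from deciding whether a graph has a clique of size $s\ge2$. After adding $s^p-s$ vertices adjacent to all others and renaming $s^p$ as $s$, we may assume that $s=\rho^p\le k$ for an integer $\rho$. It suffices to compute $e^\star=\max_{|S|=s}e(S)$.

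Put $\theta=r/p\ge1+1/p$, $\lambda=2pk^{r+2}$, and $\eta=\lambda/(\theta s^{\theta-1})\le\lambda$. The function

$$
R(m)=m^\theta-s^\theta-\theta s^{\theta-1}(m-s)
$$

is convex and has $R(s)=R'(s)=0$. Its second derivative is at least $\theta(\theta-1)/k$ on $[1,k]$. For every integer $m\ne s$ in $[0,k]$, it follows that

$$
\eta R(m)\ge\frac{\eta\,\theta(\theta-1)}{2k}\ge k^2 .
$$

Place the single sample at the origin, and take the loss

$$
\ell(\xi)=g(\xi)+\lambda\mathbf 1^\top\xi-\lambda'\sum_j\min\{\xi_j,1-\xi_j\},\qquad\lambda'=\lceil Ck\rceil+\lambda+\lambda rk^{r-1}.
$$

This loss belongs to $\mathcal L(\Gamma)$. On the cube, $g(\xi)+\lambda\mathbf 1^\top\xi-\eta\|\xi\|_p^r$ is $\lambda'$-Lipschitz in the $\ell_1$ norm, and the last sum in the loss is the $\ell_1$ distance from $\xi$ to a nearest vertex $\mathbf 1_S$. Rounding $\xi$ to this vertex therefore gives

$$
\begin{aligned}
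\ell(\xi)-\eta\|\xi\|_p^r&\le e(S)+\lambda|S|-\eta|S|^\theta\\
&=e(S)-\eta R(|S|)+\lambda s-\eta s^\theta\\
&\le e^\star+\lambda s-\eta s^\theta .
\end{aligned}
$$

We now use (2) with $\rho^r=s^\theta$ for an upper bound, and a point mass at a densest set of size $s$ for a lower bound:

$$
e^\star+\lambda s\le J^\star(\rho)\le J^\star((1+\varepsilon)\rho)\le e^\star+\lambda s+\eta s^\theta\big((1+\varepsilon)^r-1\big).
$$

The last term is at most $1/4$ for some $\varepsilon=1/\operatorname{poly}(k)$. An approximation scheme with $\beta=1/4$ would thus determine the integer $e^\star$ in polynomial time. $\square$
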